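\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\outdeg}{outdeg}

\begin{document}

\begin{frontmatter}
\title{A shortest-path proof of the $h^*$-formula for the greedoid polynomial
of an Eulerian digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T\'othm\'er\'esz proved that the greedoid polynomial of a rooted Eulerian
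digraph is the $h^*$-polynomial of the root polytope of its cographic matroid,
read backwards. We give a short proof that counts lattice points directly.

A point in a dilate of the polytope is a nonnegative length function on the
edges, taken modulo potential differences. Distances from the root pick out
one length function in each class, and the supports of these functions are
exactly the faces of the dual complex of the greedoid.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A connected Eulerian digraph $G$ has equally many spanning arborescences at
each of its vertices. The greedoid polynomial $\lambda_{G,v_0}$ of Bj\"orner,
Korte and Lov\'asz \cite{BKL} refines the number of spanning arborescences
rooted at $v_0$, and it too is the same for all $v_0$. This was established
with sandpile models by Perrot and Pham \cite{PP} and Chan \cite{Chan}; see
Grinberg and Liber \cite{GL} for related root-independence results.
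T\'othm\'er\'esz \cite{T} explained the phenomenon by the following formula,
whose right hand side does not mention the root. The planar case is due to
K\'alm\'an and T\'othm\'er\'esz \cite{KT}.

\begin{thm}[{\cite[Theorem 1.1]{T}}]\label{thm:main}
Consider a connected Eulerian digraph $G=(V,E)$, and put $g=|E|-|V|+1$.
Suppose that the totally unimodular matrix $A$ represents the oriented dual of
the graphic matroid of $G$, and write $\mathcal{Q}_A$ for the convex hull of
its columns. Then for every $v_0\in V$,
$$\lambda_{G,v_0}(t)=t^{g}\,h^*_{\mathcal{Q}_A}(t^{-1}).$$
\end{thm}

In the arXiv text of \cite{T} the exponent is printed as $|V|-1$, the rank of
the graphic matroid, in place of the rank $g$ of its dual. This is a slip:
$\lambda_{G,v_0}$ has degree $g$ and an $h^*$-polynomial has constant term
$1$, so $g$ is the only possible exponent (see also
Example~\ref{ex:square}).

The earlier proofs of Theorem~\ref{thm:main} that we know of are the two in
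\cite{T}. Both start by showing that the complements of the spanning
arborescences dissect $\mathcal{Q}_A$. For this, all spanning trees are
ordered by a burning algorithm, an exchange argument along this order shows
that the simplices cover the polytope, and fundamental cycles provide
separating hyperplanes. One proof then checks that the dissection is a
triangulation and applies the theorem on $h$-vectors of unimodular
triangulations. The other counts the facets visible from a generic point.

Our proof uses none of these steps. It rests on one observation
(Lemma~\ref{lem:reduced}): a nonnegative length function on the edges has
exactly one nonnegative modification by a potential that puts every vertex at
distance zero from $v_0$. This gives a bijective description of the lattice
points in the dilates of $\mathcal{Q}_A$, and the theorem follows by summing
geometric series. The only result quoted without proof is Ehrhart's theorem,
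which is needed to define the $h^*$-polynomial.

The ingredients are classical. Modifying lengths by the distance potential is
the reweighting technique of Edmonds and Karp \cite{EK} and Johnson \cite{J}.
Counting integer vectors by their supports is the usual computation of the
Hilbert series of a Stanley--Reisner ring \cite[Chapter II]{St}, and
representing lattice points by normal forms is familiar from toric ideals
\cite{Stu}. The closest precedent we know for Lemma~\ref{lem:reduced} is in
that language. When $G$ arises from an undirected graph by taking each edge in
both directions, the integer version of the lemma can be read off from a
Gr\"obner basis of Mohammadi and Shokrieh \cite[Proposition 7.8]{MS}, who
build on \cite{BPS,NPS}.

\section{Preliminaries}

\subsection{Directed graphs}

Throughout, $G=(V,E)$ is a connected Eulerian digraph with a root $v_0$. Loops
and parallel edges are allowed. Such a digraph has a closed Eulerian tour, so
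every vertex can be reached from $v_0$ along a directed path. We assume
$E\neq\emptyset$. (Otherwise both sides of Theorem~\ref{thm:main} are $1$,
with the usual convention for the empty polytope.)

For $x\in\R^E$ and $F\subseteq E$ we write $x(F)=\sum_{e\in F}x_e$ and
$\supp x=\{e\mid x_e\neq 0\}$. A \emph{potential} is a function
$p\colon V\to\R$. It defines a vector $\delta p\in\R^E$ by
$$(\delta p)_e=p(v)-p(u)\qquad\text{for } e=\overrightarrow{uv}.$$
If $\delta p$ vanishes on a spanning tree, then $p$ is constant, and so
$\delta p=0$. Since $G$ is Eulerian, every potential satisfies
\begin{equation}\label{eq:euler}
(\delta p)(E)=\sum_{v\in V}p(v)\bigl(\indeg v-\outdeg v\bigr)=0.
\end{equation}

For $\emptyset\neq U\subsetneq V$, the support of $\delta\mathbf{1}_U$ is the
cut between $U$ and $V-U$. If this cut is inclusion-minimal, we call
$\delta\mathbf{1}_U\in\{0,\pm1\}^E$ an \emph{elementary cut vector}.

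\subsection{The greedoid polynomial}

The bases of the branching greedoid of $(G,v_0)$ are the \emph{spanning
arborescences}, that is, the spanning trees with all edges directed away from
$v_0$. The \emph{dual complex} $\mathcal{S}$ is the family of edge sets that
are disjoint from some basis. Equivalently,
$$\mathcal{S}=\{S\subseteq E\mid \text{every vertex is reachable from $v_0$
by a directed path in $E-S$}\}.$$
All maximal members of $\mathcal{S}$ have $g=|E|-|V|+1$ elements. As in
\cite{BKL,T}, the \emph{greedoid polynomial} is the $h$-polynomial of this
complex:
\begin{equation}\label{eq:lambda}
\lambda_{G,v_0}(t)=\sum_{S\in\mathcal{S}}(t-1)^{g-|S|}.
\end{equation}
In particular, $\lambda_{G,v_0}(1)$ is the number of spanning arborescences,
which is positive.

\subsection{Representations of the dual matroid}

Let $A$ be a matrix with columns $a_e\in\Z^n$, $e\in E$, that is
\emph{totally unimodular}: all its minors lie in $\{0,\pm1\}$. A
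\emph{circuit vector} of $A$ is a nonzero element of $\ker A$ with
inclusion-minimal support. To say that $A$ \emph{represents the oriented dual}
of the graphic matroid of $G$ means that the sign patterns of its circuit
vectors are exactly the elementary cut vectors of $G$. We fix any such $A$,
and call $\mathcal{Q}_A=\conv\{a_e\mid e\in E\}$ its \emph{root polytope}.

We need two standard properties of $A$, and include their proofs for
completeness.

\begin{fact}\label{fact:integral}
If $Ax\in\Z^n$ and the columns indexed by $\supp x$ are linearly independent,
then $x\in\Z^E$.
\end{fact}

\begin{fact}\label{fact:kernel}
$\ker A=\{\delta p\mid p\in\R^V\}$.
\end{fact}

\begin{proof}[Proof of Facts \ref{fact:integral} and \ref{fact:kernel}]
For the first fact, choose rows that meet the given columns in a nonsingular
square submatrix. Its determinant is $\pm1$, so $x$ is integral by Cramer's
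rule.

For the second, let $x$ be a circuit vector and $f\in\supp x$.
Fact~\ref{fact:integral}, applied to $\sum_{e\neq f}(x_e/x_f)a_e=-a_f$, shows
that each $x_e/x_f$ is an integer. As $f$ was arbitrary, the nonzero entries
of $x$ have equal absolute values. Hence the circuit vectors are precisely the
nonzero multiples of the elementary cut vectors.

The circuit vectors span $\ker A$, because the support of any nonzero element
of $\ker A$ can be made smaller by subtracting one of them. The elementary cut
vectors span $\{\delta p\mid p\in\R^V\}$. Indeed, each edge of a spanning tree
lies in an elementary cut containing no other edge of the tree. Subtracting
multiples of the corresponding vectors from $\delta p$, we can make it vanish
on the tree, and hence everywhere.
\end{proof}

\subsection{Ehrhart theory}

Let $Q\subset\R^n$ be a $d$-dimensional polytope with vertices in $\Z^n$.
Ehrhart's theorem \cite[Chapter 3]{BR} says that $|kQ\cap\Z^n|$ is a
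polynomial of degree $d$ in the integer $k\geq0$. Equivalently,
\begin{equation}\label{eq:ehrhart}
\sum_{k\geq0}|kQ\cap\Z^n|\,z^k=\frac{h^*_Q(z)}{(1-z)^{d+1}}
\end{equation}
for a polynomial $h^*_Q$ of degree at most $d$ with $h^*_Q(1)\neq0$. This is
the \emph{$h^*$-polynomial} of $Q$.

\section{Counting the lattice points of the root polytope using shortest
paths}

In this section we match the lattice points in the dilates of $\mathcal{Q}_A$
with the nonnegative integer vectors supported on faces of the dual complex,
and deduce Theorem~\ref{thm:main}.

\begin{defn}[reduced vector]
A vector $y\in\R^E$ is \emph{reduced} if $y\geq0$ and $\supp y\in\mathcal{S}$.
The second condition says that each vertex is reached from $v_0$ by a directed
path on which $y$ vanishes.
\end{defn}

\begin{thm}\label{thm:bijection}
For every integer $k\geq0$, the map $y\mapsto Ay$ is a bijection from the set
of reduced vectors $y\in\Z^E$ with $y(E)=k$ to $k\mathcal{Q}_A\cap\Z^n$.
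\end{thm}

The proof depends on the following lemma.

\begin{lemma}\label{lem:reduced}
For every nonnegative $x\in\R^E$, exactly one vector of the form $x-\delta p$
is reduced.
\end{lemma}

\begin{proof}
Let $y=x-\delta p$, where we may assume $p(v_0)=0$. Let $\dist(v)$ be the
minimum of $x(P)$ over the directed paths $P$ from $v_0$ to $v$. For each such
path, telescoping gives $y(P)=x(P)-p(v)$. Therefore
\begin{equation}\label{eq:dist}
\min_P y(P)=\dist(v)-p(v).
\end{equation}
If $y$ is reduced, then the left hand side is $0$ for every $v$, which forces
$p=\dist$.

Conversely, take $p=\dist$. The triangle inequality
$\dist(v)\leq\dist(u)+x_e$ for the edges $e=\overrightarrow{uv}$ says that
$y\geq0$. By \eqref{eq:dist}, each vertex is reached from $v_0$ by a directed
path $P$ with $y(P)=0$. So $y$ is reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bijection}]
We have $k\mathcal{Q}_A=\{Ax\mid x\in\R^E,\ x\geq0,\ x(E)=k\}$, so the map
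does take values in $k\mathcal{Q}_A\cap\Z^n$.

Now let $b\in k\mathcal{Q}_A\cap\Z^n$, and write $b=Ax$ with $x\geq0$ and
$x(E)=k$. By Fact~\ref{fact:kernel}, the real solutions of $Ay=b$ are the
vectors $x-\delta p$. By Lemma~\ref{lem:reduced}, exactly one solution $y$ is
reduced, and $y(E)=k$ by \eqref{eq:euler}.

It remains to see that $y$ is integral. A linear dependence among the columns
indexed by $\supp y$ is a vector $\delta q$ that vanishes on $E-\supp y$. This
set contains a spanning tree, so $\delta q=0$. Thus these columns are
independent, and $y\in\Z^E$ by Fact~\ref{fact:integral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A reduced integer vector is specified by a set $S\in\mathcal{S}$ and a
positive integer for each element of $S$. Hence Theorem~\ref{thm:bijection}
and \eqref{eq:lambda} give
$$\sum_{k\geq0}|k\mathcal{Q}_A\cap\Z^n|\,z^k
=\sum_{S\in\mathcal{S}}\Bigl(\frac{z}{1-z}\Bigr)^{|S|}
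=\frac{z^g\,\lambda_{G,v_0}(z^{-1})}{(1-z)^g}.$$
The last numerator is a polynomial that is nonzero at $z=1$, as is the
numerator in \eqref{eq:ehrhart}. Comparing the orders of the pole at $z=1$
shows that $\dim\mathcal{Q}_A+1=g$. Therefore
$h^*_{\mathcal{Q}_A}(z)=z^g\lambda_{G,v_0}(z^{-1})$, and we substitute
$z=t^{-1}$.
\end{proof}

\begin{ex}\label{ex:square}
Let $G$ have edges $1,2$ from $v_0$ to a second vertex $v$, and edges $3,4$
from $v$ to $v_0$. Then $g=3$, while $|V|-1=1$. The kernel of $A$ is spanned
by $(1,1,-1,-1)$, so $\mathcal{Q}_A$ is a parallelogram. A vector $y\geq0$ is
reduced if and only if $y_1y_2=0$. To reduce $x$, we subtract
$\dist(v)=\min(x_1,x_2)$ from its first two coordinates and add it to the last
two. The series above equals $(1+z)/(1-z)^3$, so
$h^*_{\mathcal{Q}_A}(z)=1+z$ and $\lambda_{G,v_0}(t)=t^3+t^2$.
\end{ex}

As in \cite{T}, two invariance properties follow.

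\begin{coroll}[\cite{PP,Chan,T}]
The polynomial $\lambda_{G,v_0}$ is unchanged if the root is moved to another
vertex, or if all edges of $G$ are reversed.
\end{coroll}

\begin{proof}
The set of elementary cut vectors does not involve the root. Reversing all
edges replaces $\delta\mathbf{1}_U$ by
$-\delta\mathbf{1}_U=\delta\mathbf{1}_{V-U}$, and so preserves this set. In
both cases Theorem~\ref{thm:main} applies with the same $A$ and the same $g$.
\end{proof}

\begin{remark}
The triangulation of \cite[Theorem 4.1]{T} was not used above, but it comes
out of the same argument. With $k=1$ and an arbitrary $b\in\mathcal{Q}_A$, the
proof of Theorem~\ref{thm:bijection} shows that $b$ has exactly one expression
as a convex combination of the columns with support in $\mathcal{S}$, and that
the columns indexed by a member of $\mathcal{S}$ are independent. Hence the
sets $\Delta_S=\conv\{a_e\mid e\in S\}$, $S\in\mathcal{S}$, are simplices that
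cover $\mathcal{Q}_A$ and satisfy $\Delta_S\cap\Delta_{S'}=\Delta_{S\cap S'}$.
\end{remark}

\end{document}
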